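\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[comma,round]{natbib}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\Large\sc Parallel Search Against a Single Rival}\\[.2in]
Claude. Autonomous unpublished manuscript\\[.3in]
{\sc Abstract}
\end{center}
We study a decision-maker who pays $c$ per unit of time to learn about $d$ alternatives at once. Ke, Tang, Villas-Boas and Zhang described her stopping boundary by means of viscosity solutions and several barriers. We give a shorter proof. All rivals of one alternative are merged into their soft maximum, and one line of calculus shows that the explicit two-alternative solution then bounds the value function from above. This bound, convexity and Wald's identity yield uniqueness, star-shapedness and the asymptotics of the boundary. With two alternatives the boundary approaches its limit exponentially fast. With many, its distance from the diagonal is asymptotic to $(\log d)/(2c)$.

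\medskip
\noindent Keywords: \textit{Optimal Stopping, Free Boundary Problem, Parallel Search, Soft Maximum}

\section{Introduction}

A consumer who reads side-by-side reviews learns about all the products at the same time. Such a decision-maker (DM) chooses only when to stop and what to take, possibly nothing. She stops once one option is far enough ahead of the rest, and the question is how large this lead must be.

\citet{KTVZ}, henceforth KTVZ, answer it when expected payoffs follow independent Brownian motions. Their main result is stated as a series of propositions.
\begin{itemize}
\item The value function is the only solution of an obstacle problem with at most linear growth, and its free boundary is star-shaped (their Propositions 1 and 2).
\item For $d=2$, at height $T$ along the diagonal, the free boundary is within $\frac{1}{8\sqrt2c^3T^2}+O(\frac1{c^5T^4})$ of two explicit lines (their Proposition 3).
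\item For general $d$, stopping is optimal when the payoffs are nonnegative and pairwise $\gamma d/c$ apart, with $\gamma$ a universal constant. The distance from the free boundary to the diagonal converges, at an explicit rate, to a limit $r_d$ that increases to infinity with $d$ (their Propositions 5 and 6).
\end{itemize}
The journal version \citep{KTVZ22} shows that the distance to the diagonal is logarithmic in $d$. We have seen only the abstract of that version, so numbering and comparisons of proofs refer to the preprint.

We prove all of these statements, including the logarithmic order. KTVZ use a comparison principle on unbounded domains, one barrier for $d=2$, a second obtained by mollifying the payoff with a dimension-dependent kernel estimate, and a third for the rate in general dimension. We use one explicit function and It\^o's formula. The function gives a sufficient condition for stopping, inequality \eqref{eq:rule}, from which both an exponential rate for $d=2$ and the bound $O(\log d)$ can be read off. We need no comparison principle, and the results on the free boundary do not use the obstacle problem.

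There is one qualification. KTVZ deduce that $r_d$ increases from a recursion whose printed coefficients come from a miscount. We prove a recursion stronger than the one their argument gives, but not the printed one; see Remark~\ref{rem:count}. Their comparison with sequential search concerns a different control problem and is not treated here.

Several ingredients come from earlier work. The two-alternative solution is in KTVZ, and its one-alternative form is in \citet{BSV}. From KTVZ we also take the auxiliary problem without an outside option, the idea of comparing with it at a slightly lower cost, and the use of Gaussian maxima for lower bounds. The soft maximum is a standard potential in prediction with expert advice \citep{CBL}, where it serves as a supersolution \citep{Rok,KKW}. Inequality \eqref{eq:rule} has the form of the multihypothesis test of \citet{BV}. Convexity and ray arguments like ours are familiar for American options on several assets \citep{BD,Vil}. What we add is the observation that the two-alternative solution can be composed with the soft maximum at no extra search cost.

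Section~\ref{sec:problem} sets up the problem and proves this bound. Section~\ref{sec:unique} treats existence and uniqueness, Section~\ref{sec:star} star-shapedness, and Section~\ref{sec:asym} the asymptotics. The Appendix identifies the sharp constant for large $d$.

\section{The Problem and an Upper Bound for the Solution}\label{sec:problem}

\subsection{Decision-Maker Problem}

Let $B$ be a standard Brownian motion in $\R^d$ with filtration $(\mathcal F_s)$, let $X=x+B$, and let $\mathcal T$ be the set of stopping times with finite mean. Put $\rho(x)=\max_i x_i$ and $g=\max\{\rho,0\}$. For $c>0$, the values with and without the outside option are
\[
u^c(x)=\sup_{\tau\in\mathcal T}\E[g(X_\tau)-c\tau],\qquad
w_d^c(x)=\sup_{\tau\in\mathcal T}\E[\rho(X_\tau)-c\tau].
\]
We omit the superscript when the cost is $c$. Clearly $u\ge g$ and $u\ge w_d\ge\rho$, and Lemma~\ref{lem:key} will show that $u$ is finite. Since $\mathcal T$ does not depend on $x$, both values are convex, $1$-Lipschitz and symmetric in the coordinates, as their payoffs are. With $\one=(1,\dots,1)$, translation and Brownian scaling give
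\begin{equation}\label{eq:scale}
w_d^{c/a}(ax+b\one)=a\,w_d^c(x)+b\qquad(a>0,\ b\in\R).
\end{equation}

We call $\{u=g\}$ the \emph{contact set}, $\{u>g\}$ the \emph{continuation set}, and their common boundary $\Gamma(u)$ the \emph{free boundary}. It lies in the contact set and meets every segment that joins the two sets.

\subsection{Merging the Rivals}

Define
\[
\psi(y)=\begin{cases}0,& y\le-\frac1{2c},\\[2pt]
\frac c2\left(y+\frac1{2c}\right)^2,& |y|\le\frac1{2c},\\[2pt]
y,& y\ge\frac1{2c}.\end{cases}
\]
This function is $\mathcal C^1$, with $y^+\le\psi\le y^++\frac1{8c}$, $0\le\psi'\le1$, and $\psi''\le c$ away from the two junctions. We let alternative $1$ face a single rival $m$, the soft maximum of the other alternatives and the outside option:
\[
m(x)=\frac1c\log\Big(1+\sum_{j=2}^de^{cx_j}\Big),\qquad
V(x)=x_1+\psi\big(m(x)-x_1\big).
\]
Throughout, $K=(\log d+\frac12)/c$. Note that $K<d/c$.

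\begin{lemma}\label{lem:key}
We have $g\le u\le V\le g+K$. Moreover, for $\theta\le\tau$ in $\mathcal T$,
\begin{equation}\label{eq:super}
\E[g(X_\tau)-c\tau\mid\mathcal F_\theta]\le V(X_\theta)-c\theta .
\end{equation}
\end{lemma}

\begin{proof}
Since $g\le\max\{x_1,m\}\le g+\frac1c\log d$, the bounds on $\psi$ give $g\le V\le g+K$.

For $j\ge2$ let $p_j=\partial_jm=e^{c(x_j-m)}$, and let $q=\sum_jp_j^2$. Then $q\le\sum_jp_j\le1$ and $\Delta m=c\sum_j(p_j-p_j^2)\le c(1-q)$. Hence
\begin{equation}\label{eq:lap}
\Delta V=(1+q)\psi''+\psi'\Delta m\le c(1+q)+c(1-q)=2c.
\end{equation}
By It\^o's formula, $V(X_s)-cs$ is a stochastic integral plus a nonincreasing process. As $\nabla V$ is bounded and $\E\tau<\infty$, the integral stopped at $\tau$ is a martingale bounded in $L^2$. Optional sampling and $g\le V$ give \eqref{eq:super}, and $\theta=0$ gives $u\le V$.

To justify It\^o's formula, first replace $\psi(y)$ by its average over $[y-\delta,y+\delta]$. The average is $\mathcal C^2$, obeys the same derivative bounds, and converges uniformly to $\psi$ as $\delta\to0$.
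\end{proof}

In \eqref{eq:lap}, the merged rival drifts upward but is less volatile than a true alternative, and the second effect pays for the first.

\begin{corollary}\label{cor:rule}
We have $u(x)=g(x)=x_1$ whenever
\begin{equation}\label{eq:rule}
e^{-cx_1}+\sum_{j=2}^de^{-c(x_1-x_j)}\le e^{-1/2}.
\end{equation}
If the inequality is strict, then $x\notin\Gamma(u)$.
\end{corollary}

\begin{proof}
Inequality \eqref{eq:rule} says that $m-x_1\le-\frac1{2c}$, so $x_1\le g\le u\le V=x_1$. A strict inequality persists in a neighborhood of $x$.
\end{proof}

\section{Existence and Uniqueness}\label{sec:unique}

This section is not used later. A continuous $v\ge g$ is a \emph{viscosity solution} of
\begin{equation}\label{eq:pde}
\min\{-\tfrac12\Delta v+c,\ v-g\}=0
\end{equation}
if, in the viscosity sense, $\Delta v\le2c$ everywhere and $\Delta v\ge2c$ on $\{v>g\}$. For the Laplacian, viscosity inequalities are equivalent to the classical mean value inequalities \citep[Section 3.2]{Hor}. So the definition says that $v-c|x|^2/d$ is superharmonic on $\R^d$ and harmonic on $\{v>g\}$. In particular, $v(X_s)-cs$ is a local supermartingale, and a local martingale until $X$ hits $\{v=g\}$.

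\begin{proposition}
The value function $u$ is the only viscosity solution of \eqref{eq:pde} that is $o(|x|^2)$ at infinity. It has at most linear growth.
\end{proposition}

\begin{proof}
The growth bound is in Lemma~\ref{lem:key}. Fix $x$, and let $\sigma$ be the exit time from the ball of radius $R$ about $x$.

Existence is the usual dynamic programming argument. The strong Markov property gives
\[
u(x)=\sup_{\tau\in\mathcal T}\E\big[g(X_\tau)1_{\{\tau<\sigma\}}+u(X_\sigma)1_{\{\tau\ge\sigma\}}-c(\tau\wedge\sigma)\big].
\]
Let $h$ solve $\Delta h=2c$ in the ball, with $h=u$ on its boundary. Taking $\tau=\sigma$ gives $u(x)\ge h(x)$. If $u(x)>g(x)$ and $R$ is small, then $h\ge g$ in the ball by continuity, so the display also gives $u(x)\le h(x)$. These are the required mean value properties of $u-c|x|^2/d$.

Now let $v$ be a solution that is $o(|x|^2)$. For $\tau\in\mathcal T$ we have $v(x)\ge\E g(X_{\tau\wedge\sigma})-c\E\tau$. Letting $R\to\infty$, Fatou's lemma gives $v\ge u$.

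Conversely, let $\theta$ be the smaller of $\sigma$ and the hitting time of $\{v=g\}$. Let $A_R=o(R^2)$ be the maximum of $v-g$ on the boundary of the ball. By Wald's identity, $R^2\,\mathbb P(\theta=\sigma)\le\E|B_\theta|^2=d\,\E\theta$. So, for large $R$,
\[
v(x)=\E[v(X_\theta)-c\theta]\le\E[g(X_\theta)-c\theta]+A_R\,\mathbb P(\theta=\sigma)\le u^{c-dA_R/R^2}(x).
\]
The map $c\mapsto u^c(x)$ is finite and convex on $(0,\infty)$, hence continuous. Letting $R\to\infty$ gives $v\le u$.
\end{proof}

\section{Star-shapedness of the Free Boundary}\label{sec:star}

\begin{proposition}
The function $u-g$ is nonincreasing along every ray from the origin. Hence $\{u>g\}$ is star-shaped with respect to the origin.
\end{proposition}

\begin{proof}
Let $0\le a\le1$. As $g$ is subadditive and positively homogeneous,
\[
g(x+B_\tau)\le g(ax+B_\tau)+g((1-a)x)=g(ax+B_\tau)+g(x)-g(ax).
\]
Subtract $c\tau$, take expectations and maximize over $\tau$. This gives $u(x)-g(x)\le u(ax)-g(ax)$.
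\end{proof}

\section{Asymptotics}\label{sec:asym}

From now on $d\ge2$. Let $\nu=\one/\sqrt d$, and call $t=x\cdot\nu$ the \emph{height} of $x$. At nonnegative heights, $g=\rho$.

\subsection{Two Alternatives}

Let $d=2$ and $\eta(x)=x_1+\psi(x_2-x_1)$. In the strip $|x_1-x_2|<\frac1{2c}$,
\[
\eta(x)=\frac{x_1+x_2}2+\frac c2(x_1-x_2)^2+\frac1{8c}>\rho(x),
\]
and outside it $\eta=\rho$.

\begin{proposition}\label{prop:two}
We have $0\le u-\eta\le c^{-1}e^{-c\rho}$ on $\R^2$. At each height $t\ge0$, the free boundary has points on both sides of the diagonal, and all of them satisfy
\[
0\le|x_1-x_2|-\frac1{2c}\le\frac1c\,e^{1/4-ct/\sqrt2}.
\]
\end{proposition}

\begin{proof}
For $x$ in the strip, let $\tau$ be the exit time from the strip. Then
\[
\E\tau=\frac12\Big(\frac1{4c^2}-(x_1-x_2)^2\Big),\qquad \E\rho(X_\tau)=\frac{x_1+x_2}2+\frac1{4c}.
\]
Thus $u\ge w_2\ge\eta$, which also holds trivially outside the strip. As $\psi$ is $1$-Lipschitz, $u-\eta\le V-\eta\le m-x_2\le c^{-1}e^{-cx_2}$. By symmetry we may replace $x_2$ by $\rho(x)$ in the last bound.

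The line of height $t$ crosses the diagonal in the continuation set, because $u\ge\eta>g$ there. Its distant points are contact points, by \eqref{eq:rule} and symmetry. So it meets $\Gamma(u)$ on both sides.

Let $x$ be such a point, say with $x_1\ge x_2$, and write $x_1-x_2=\frac1{2c}+\delta$. Then $\delta\ge0$, since $\eta(x)\le u(x)=\rho(x)$. By Corollary~\ref{cor:rule},
\[
e^{-cx_1}+e^{-1/2-c\delta}\ge e^{-1/2}.
\]
Substitute $x_1=\frac t{\sqrt2}+\frac1{4c}+\frac\delta2$ and multiply by $e^{1/2+c\delta/2}$ to get
\[
e^{1/4-ct/\sqrt2}\ge2\sinh(c\delta/2)\ge c\delta.\qedhere
\]
\end{proof}

So above height $T>0$ the free boundary and the lines $|x_1-x_2|=\frac1{2c}$ are within Hausdorff distance $c^{-1}e^{-cT/\sqrt2}\le96/(c^5T^4)$. This gives Proposition 3 of KTVZ, without the term in $T^{-2}$.

\subsection{General Dimension}

\begin{proposition}[Upper bound of the free boundary]\label{prop:upper}
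If one coordinate of $x$ exceeds $0$ and every other coordinate by at least $K$, then $u(x)=g(x)$. In particular, for every $\gamma\ge1$, the set
\[
\{x:\ x_i\ge0,\ |x_i-x_j|\ge\gamma d/c\ \text{ for all }i\ne j\}
\]
lies in the interior of the contact set.
\end{proposition}

\begin{proof}
We may assume that the leading coordinate is $x_1$. Each of the $d$ terms on the left of \eqref{eq:rule} is then at most $e^{-cK}=e^{-1/2}/d$. The second claim follows from $K<d/c$.
\end{proof}

This contains Proposition 5 of KTVZ. In the other direction, let $M_d>0$ be the expected maximum of $d$ independent standard normal variables. It is classical that $M_d\sim\sqrt{2\log d}$. The permutations of $x$ average to $\bar x\one$, where $\bar x=\frac1d\sum_ix_i$. Using convexity, and then stopping at a fixed time $s$, we get
\begin{equation}\label{eq:gauss}
u(x)\ge w_d(x)\ge w_d(\bar x\one)\ge\bar x+\max_{s\ge0}\big(M_d\sqrt s-cs\big)=\bar x+\frac{M_d^2}{4c}.
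\end{equation}
In particular, the half-diagonal $\{b\one:b\ge0\}$ lies in the continuation set.

\begin{corollary}\label{cor:log}
For every $b\ge0$,
\[
\frac{M_d^2}{4c(1+d^{-1/2})}\le\operatorname{dist}(b\one,\Gamma(u))\le K .
\]
Thus this distance lies between two universal positive multiples of $(\log d)/c$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:upper}, $b\one+Ke_1$ is a contact point. If $x$ is any contact point and $r=|x-b\one|$, then \eqref{eq:gauss} gives $b+r\ge g(x)=u(x)\ge b-r/\sqrt d+M_d^2/(4c)$.
\end{proof}

We turn to the limit at large heights. There the outside option is worth no more than a small reduction of the search cost.

\begin{lemma}\label{lem:cost}
If $x$ has height $t>\sqrt{K/c}$, then $u(x)\le w_d^{\,c-K/t^2}(x)$.
\end{lemma}

\begin{proof}
Let $\tau\in\mathcal T$, let $\sigma$ be the first time $X$ has height $0$, and let $\theta=\tau\wedge\sigma$. Then $g(X_\theta)=\rho(X_\theta)$. By Wald's identity, $t^2\,\mathbb P(\sigma<\tau)\le\E(B_\theta\cdot\nu)^2=\E\theta$. Apply \eqref{eq:super} and $V\le g+K$ on the event $\{\sigma<\tau\}\in\mathcal F_\theta$, off which $\tau=\theta$:
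\[
\E[g(X_\tau)-c\tau]\le\E[\rho(X_\theta)-c\theta]+K\,\mathbb P(\sigma<\tau)\le\E\big[\rho(X_\theta)-(c-K/t^2)\theta\big].\qedhere
\]
\end{proof}

For $t\ge0$, let $R_d(t)$ be the distance from the diagonal to the part of $\Gamma(u)$ at height $t$. Following KTVZ, let $H=\{x:x\cdot\nu=0\}$ and
\[
r_d=\min\{|z|:\ z\in H,\ w_d(z)=\rho(z)\}.
\]
This closed set contains $K(e_1-\one/d)$, by \eqref{eq:scale} and $w_d(Ke_1)\le u(Ke_1)=K$. Together with \eqref{eq:gauss}, this shows that
\begin{equation}\label{eq:rd}
M_d^2/(4c)\le r_d\le K.
\end{equation}

\begin{proposition}[Distance to the diagonal]\label{prop:limit}
For $t>\sqrt{K/c}$,
\begin{equation}\label{eq:rate}
r_d\le R_d(t)\le\frac{r_d}{1-K/(ct^2)}.
\end{equation}
In particular, $R_d(t)\in[r_d,\ r_d+\epsilon d/c]$ if $0<\epsilon\le1$ and $t\ge c^{-1}\sqrt{2d/\epsilon}$. For $d\ge3$,
\begin{equation}\label{eq:rec}
r_d^2\ge\Big(1+\frac1{d^2-2d}\Big)r_{d-1}^2 .
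\end{equation}
The sequence $r_d$ is strictly increasing and tends to infinity.
\end{proposition}

\begin{proof}
Let $z\in H$. If $x=t\nu+z$ is a contact point, then $w_d(x)\le u(x)=\rho(x)$, so $|z|\ge r_d$ by \eqref{eq:scale}. Conversely, let $z$ attain $r_d$, let $a=(1-K/(ct^2))^{-1}$, and let $x=t\nu+az$. Lemma~\ref{lem:cost} and \eqref{eq:scale} give $u(x)\le w_d^{c/a}(x)=\rho(x)$. So the segment from $t\nu$ to $x$ meets $\Gamma(u)$, which proves \eqref{eq:rate}. If $t\ge c^{-1}\sqrt{2d/\epsilon}$, then $K/(ct^2)\le\epsilon/2$, and so $R_d(t)\le(1+\epsilon)r_d\le r_d+\epsilon d/c$.

By symmetry, $r_d$ is the distance from the origin to the closed convex set $S=\{z\in H:w_d(z)\le z_1\}$. The nearest point of $S$ is unique, so it is fixed by all permutations of $z_2,\dots,z_d$. It therefore has the form $L(e_1-\one/d)$. A point of this form lies in $S$ exactly when $w_d(Le_1)\le L$, which forces $L\ge0$. Hence
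\[
r_d=\sqrt{1-1/d}\;L_d,\qquad L_d=\min\{L:\ w_d(Le_1)\le L\}.
\]
The DM is free to ignore the last alternative, so $w_d(Le_1)\ge w_{d-1}(Le_1)$. Thus $L_d\ge L_{d-1}$, which is \eqref{eq:rec}. The last claim follows from \eqref{eq:rd} and \eqref{eq:rec}.
\end{proof}

This gives the interval in Proposition 6 of KTVZ, with $\gamma=2$ and at each height separately, as well as the monotonicity and divergence of $r_d$.\footnote{KTVZ also set $r_1=1/(4c)$. Since $w_2\ge\eta$, we have $r_2\ge1/(2\sqrt2c)>r_1$.}

\begin{remark}\label{rem:count}
The recursion printed in KTVZ is $(d-2-\frac1d)r_d^2\ge(d-2)r_{d-1}^2$. Its proof adds the inequalities $|x|^2-x_j^2\ge r_{d-1}^2$ for $j=2,\dots,d$, but counts $d-2$ of them instead of $d-1$. For $d=3$ it passes from $x_1^2+x_2^2\ge r_2^2$ and $x_1^2+x_3^2\ge r_2^2$ to $x_1^2\ge r_2^2$. That implication fails at $x=r_2(2,-1,-1)/\sqrt5$.

With the correct count their argument gives $(d-1-\frac1d)r_d^2\ge(d-1)r_{d-1}^2$. This is \eqref{eq:rec} with $d^2-d-1$ in the denominator, so \eqref{eq:rec} is stronger. The printed recursion has $d^2-2d-1$ there. We neither prove nor disprove it, and none of the other conclusions needs it.
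\end{remark}

\appendix
\section*{Appendix: The Sharp Constant}

A variant of $V$ closes the gap in Corollary~\ref{cor:log} and \eqref{eq:rd} as $d\to\infty$. Nothing above depends on it.

\begin{proposition}
As $d\to\infty$, both $r_d$ and $\operatorname{dist}(b\one,\Gamma(u))$ are asymptotic to $(\log d)/(2c)$, the latter uniformly in $b\ge0$.
\end{proposition}

\begin{proof}
The lower bounds follow from Corollary~\ref{cor:log}, \eqref{eq:rd} and $M_d^2\sim2\log d$. For the upper bounds, define $\tilde m$ and $\tilde q$ as $m$ and $q$, with $2c$ in place of $c$. Put $\tilde V=x_1+\phi(\tilde m-x_1)$, where
\[
\phi(y)=\begin{cases}\psi\big(y+\frac1{8c}\big),&y\le-\frac1{8c},\\[2pt]
y+\frac1{4c}e^{-2cy-1/4},&y\ge-\frac1{8c}.\end{cases}
\]
Both pieces have value $\frac1{8c}$ and slope $\frac12$ at the junction. On each piece $\phi\ge y^+$, $0\le\phi'\le1$, $\phi''\le c$ and $\phi''+2c\phi'\le2c$. Hence $\tilde V\ge g$ and
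\[
\Delta\tilde V\le(1+\tilde q)\phi''+2c(1-\tilde q)\phi'=2\tilde q\,\phi''+(1-\tilde q)(\phi''+2c\phi')\le2c .
\]
As in Lemma~\ref{lem:key}, $u\le\tilde V$. Since $\phi$ vanishes for $y\le-\frac5{8c}$, the first claim of Proposition~\ref{prop:upper} holds with $\frac{\log d}{2c}+\frac5{8c}$ in place of $K$. So do the upper bounds in Corollary~\ref{cor:log} and \eqref{eq:rd}.
\end{proof}

\end{document}
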